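\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Prob}[Theo]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
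\DeclareMathOperator{\Spear}{Spear}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The complex alternative Daugavet property]{The alternative Daugavet property and superreflexivity in complex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kadets, Mart\'{\i}n, Mer\'{\i} and P\'erez proved that if a real operator of infinite rank has the alternative Daugavet property, then the dual of its domain contains $\ell_1$, and they asked whether this holds for complex scalars. We show that it does not, even for lush isomorphisms between two renormings of $\ell_2$. We then prove a substitute: the Bernstein widths of a complex super weakly compact operator with the alternative Daugavet property tend to a limit strictly smaller than one. Examples show that this limit can be arbitrarily close to one and that the word ``super'' is needed. As a consequence, no infinite-dimensional complex superreflexive space has the alternative Daugavet property. In particular, no equivalent norm on the complex space $\ell_2$ has numerical index one.
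\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
A norm-one operator $G\colon X\longrightarrow Y$ between Banach spaces has the \emph{alternative Daugavet property} (\emph{aDP}) if
\begin{equation}\label{eq:aDE}
\max_{|\theta|=1}\|G+\theta\,T\|=1+\|T\|
\end{equation}
for all rank-one operators $T\colon X\longrightarrow Y$. It is a \emph{spear operator} if \eqref{eq:aDE} holds for all bounded operators $T$. The space $X$ has the aDP when $\Id_X$ does, and it has numerical index one when $\Id_X$ is a spear operator. The theory of these operators, and of the smaller class of lush operators, was developed by Kadets, Mart\'{\i}n, Mer\'{\i} and P\'erez \cite{KMMP}. Their main structural result is the following.

\begin{Theo}[{\cite[Theorem 6.1]{KMMP}}]\label{Theo:real}
If an operator $G\colon X\longrightarrow Y$ between \textbf{real} Banach spaces has infinite rank and the aDP, then $X^*$ contains a copy of $\ell_1$.
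\end{Theo}

They ask in \cite[Problem 9.11]{KMMP} whether this is true for complex spaces. To our knowledge, even for the identity it was not known whether a complex space with numerical index one can be isomorphic to $\ell_2$. We answer both questions.

To state the first result we use the \emph{Bernstein widths} of the image of the unit ball,
\[
\beta_d(G):=\sup\bigl\{r\ge0\colon rB_E\subset\overline{G(B_X)}\text{ for some subspace }E\subset Y,\ \dim E=d\bigr\},
\]
with $\sup\emptyset=0$. They decrease to a limit $\beta(G)\le\|G\|$. Recall that $G$ is \emph{super weakly compact} if all its ultrapowers are weakly compact \cite{Heinrich}. This is the case whenever $X$ or $Y$ is superreflexive.

\begin{Theo}\label{Theo:main}
Let $X$, $Y$ be \textbf{complex} Banach spaces and let $G\colon X\longrightarrow Y$ be a super weakly compact operator with the aDP. Then $\beta(G)<1$.
\end{Theo}

Since $\beta(\Id_X)=1$ when $X$ is infinite-dimensional, we get the following.

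\begin{Coro}\label{Coro:main}
An infinite-dimensional complex Banach space with the aDP, in particular one with numerical index one, is not superreflexive.
\end{Coro}

Theorem \ref{Theo:real} itself does not extend to complex scalars.

\begin{Theo}\label{Theo:example}
There are complex Banach spaces $X$ and $Y$, both isomorphic to $\ell_2$, and an isomorphism of $X$ onto $Y$ which is lush, and so is a spear operator and has the aDP.
\end{Theo}

Theorem \ref{Theo:main} is sharp in two further senses. Its conclusion cannot be replaced by $\beta(G)\le r$ for a universal $r<1$, even for operators which factor through a Hilbert space (Example \ref{Exam:Moebius}). Its hypothesis cannot be replaced by the reflexivity of $X$ (Example \ref{Exam:reflexive}). We do \emph{not} decide whether an infinite-dimensional complex space with the aDP can be reflexive.

\subsection{Notation and preliminaries}
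From now on all spaces are complex, $\T$ is the unit circle, $\ii$ is the imaginary unit, and $\U$ is a free ultrafilter on $\N$. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. For $F\subset Y$ and $y\in Y$ we put $\|F+\T y\|:=\sup\{\|z+\theta y\|\colon z\in F,\,\theta\in\T\}$. A vector $z\in S_Y$ is a \emph{spear vector} if $\|\{z\}+\T y\|=1+\|y\|$ for all $y\in Y$, and $\Spear(Y)$ is the set of these vectors.

A norm-one operator $G\colon X\longrightarrow Y$ is \emph{lush} if, given $x_0\in B_X$, $y\in S_Y$ and $\eps>0$, there is $y^*\in B_{Y^*}$ such that $\re y^*(y)>1-\eps$ and $x_0$ is at distance less than $\eps$ from the absolutely convex hull of $\{x\in S_X\colon \re y^*(Gx)>1-\eps\}$. Lush operators are spear operators. We need three facts from \cite{KMMP}, whose results we number as in the arXiv version.

\begin{Lemm}[{\cite[Corollary 2.7, Theorem 3.6, Proposition 3.30]{KMMP}}]\label{Lemm:facts}
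Let $G\colon X\longrightarrow Y$ be a norm-one operator.
\begin{enumerate}
\item[(a)] If $z\in\Spear(Y)$, then $|y^*(z)|=1$ for all $y^*\in\ext B_{Y^*}$.
\item[(b)] If $G$ has the aDP, then $\|G(S)+\T y\|=1+\|y\|$ for all slices $S$ of $B_X$ and all $y\in Y$.
\item[(c)] If $B_X=\cconv\{x\in B_X\colon Gx\in\Spear(Y)\}$, then $G$ is lush.
\end{enumerate}
\end{Lemm}

Item (c) will be applied through the following observation. Suppose that $\|y\|=\sup_{b\in B}|b(y)|$ for all $y\in Y$, where $B\subset Y^*$, and that $|b(z)|=1$ for all $b\in B$. Then $\|\{z\}+\T y\|\ge1+|b(y)|$ for each $b\in B$, so $z\in\Spear(Y)$.

\subsection{A short account of earlier work}
L\'opez, Mart\'{\i}n and Pay\'a \cite{LMP} proved that a real reflexive space with numerical index one is finite-dimensional. Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and Shepelska \cite{AKMMS} obtained Theorem \ref{Theo:real} for the identity. These proofs, like the one in \cite{KMMP}, use that a real spear vector takes only the values $\pm1$ on extreme functionals, which leads to a countable boundary and to a theorem of Fonf. This fails for complex scalars, and the complex reflexive case is still listed as open in \cite{PRS} and \cite[Problem 5.21]{DRR}. We refer to \cite{KMP} for background. Oikhberg \cite{Oikhberg} bounded from below the distance between a finite-dimensional space with numerical index one and Euclidean space. As the property does not pass to subspaces, this does not apply in infinite dimension.

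Our argument is topological instead. It rests on the fact that a nontrivial character of a connected compact group has no continuous logarithm. The tools are classical: the double limit criterion of Grothendieck \cite{Grothendieck}, the notion of stability as in Krivine and Maurey \cite{KM}, the use of Ramsey's theorem as in Brunel and Sucheston \cite{BS}, and approximate eigenvectors of a shift as in Lemberg's proof of Krivine's theorem \cite{Lemberg}.

There is a related line of work on $\pm1$-valued matrices. Blondal, Hatami, Hatami, Lalov and Tretiak \cite{BHHLT} used the Borsuk--Ulam theorem to show that sign matrices which extend the sign of the inner product on nearly parallel unit vectors have unbounded Littlestone dimension. This suggested to us that the obstruction should be topological. Bourneuf, Kiladjian and Thomass\'e \cite{BKT} recently proved by Ramsey methods that their VC-dimension is unbounded too. Theorem \ref{Theo:kernel} below is a statement of this kind for $\T$-valued matrices, and its proof does not use those results.

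\subsection{The structure of the paper}
Section \ref{sec:kernels} contains the combinatorial core of the argument and involves no Banach space geometry. Theorem \ref{Theo:main} and its consequences are obtained in section \ref{sec:consequences}. Theorem \ref{Theo:example} and the other examples are in section \ref{sec:examples}, and section \ref{sec:problems} records what is left open.

\section{Stable unimodular kernels}\label{sec:kernels}

In this section we show that a stable kernel with values in $\T$ cannot follow an irrational rotation for long.

\begin{Defi}
A \emph{modulus} is a function $N\colon(0,\infty)\longrightarrow\N$. A bounded function $\kappa\colon P\times Q\longrightarrow\C$ is an \emph{$N$-stable kernel} if, whenever $\eps>0$, $p_1,\dots,p_{N(\eps)}\in P$ and $q_1,\dots,q_{N(\eps)}\in Q$, there are $i<j$ with
\[
|\kappa(p_i,q_j)-\kappa(p_j,q_i)|\le\eps.
\]
\end{Defi}

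If $\kappa$ is $N$-stable, so is $(p',q')\longmapsto\kappa(u(p'),v(q'))$ for arbitrary maps $u$ into $P$ and $v$ into $Q$. Pointwise limits along $\U$ of uniformly bounded $N$-stable kernels are $N$-stable too.

Let $[\Z]^n$ be the family of $n$-element subsets of $\Z$. A kernel $\kappa$ on $[\Z]^n\times[\Z]^n$ is \emph{order-invariant} if $\kappa(\sigma(I),\sigma(J))=\kappa(I,J)$ for every strictly increasing map $\sigma\colon I\cup J\longrightarrow\Z$. We write
\[
I_m:=\{m+1,\dots,m+n\}\quad(m\in\Z)\qquad\text{and}\qquad\omega:=e^{\ii}.
\]
Here is the main result of the section. It is essential that $M$ does not depend on $n$.

\begin{Theo}\label{Theo:kernel}
For every modulus $N$ there is $M\in\N$ with the following property. For no $n\in\N$ is there an order-invariant $N$-stable kernel $\kappa\colon[\Z]^n\times[\Z]^n\longrightarrow\T$ such that
\begin{equation}\label{eq:rotation}
|\kappa(I_m,I_0)-\omega^m|\le1/M\qquad(|m|\le M).
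\end{equation}
\end{Theo}

The proof needs three lemmas. The first one extends a kernel to truncated sets. For $I\subset\Z$ and $p\in\Z$ we put $I|_p:=I\cap(-\infty,p]$. The notation $I<J$ means that each element of $I$ is smaller than each element of $J$.

\begin{Lemm}\label{Lemm:extension}
An order-invariant $N$-stable kernel $\kappa\colon[\Z]^n\times[\Z]^n\longrightarrow\T$ extends to an order-invariant $N$-stable $\T$-valued kernel, still denoted by $\kappa$, which is defined on all pairs of sets with at most $n$ elements and satisfies
\begin{equation}\label{eq:cut}
\kappa(I|_p,J|_q)=\kappa(I|_{\min\{p,q\}},J)\qquad(p,q\in\Z).
\end{equation}
\end{Lemm}

\begin{proof}
Let $|I|,|J|\le n$. Consider sets $I',J'>I\cup J$ with $|I\cup I'|=|J\cup J'|=n$. By order-invariance, $\kappa(I\cup I',J\cup J')$ takes a single value $\lambda$ when $I'<J'$ and a single value $\lambda'$ when $J'<I'$. Choose such sets $I'_i$, $J'_i$ with $I_1'<J_1'<I_2'<J_2'<\cdots$. For $i<j$ we have
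\[
\kappa(I\cup I_i',J\cup J_j')=\lambda\qquad\text{and}\qquad\kappa(I\cup I_j',J\cup J_i')=\lambda'.
\]
Stability gives $\lambda=\lambda'$, and we define $\kappa(I,J)$ as this common value.

The extension is clearly order-invariant. To see that it is $N$-stable, take finitely many first and second arguments, all contained in $(-\infty,u]$. Complete the former inside $(u,u+n]$ and the latter inside $(u+n,u+2n]$, and use the stability of the original kernel.

Suppose now that $J\subset(-\infty,p]$, and take $J'>I'>I\cup J$ as above, both to the right of $p$. The sets $(I\setminus I|_p)\cup I'$ and $J'$ are admissible completions for the pair $(I|_p,J)$. Hence $\kappa(I,J)=\kappa(I|_p,J)$. Using the other order of the completions, we get in the same way that $\kappa(I,J)=\kappa(I,J|_p)$ when $I\subset(-\infty,p]$. Therefore both sides of \eqref{eq:cut} are equal to $\kappa(I|_u,J|_u)$, where $u=\min\{p,q\}$.
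\end{proof}

The second lemma joins $m\longmapsto\kappa(I_m,I_0)$ to a constant by a chain of bounded length.

\begin{Lemm}\label{Lemm:chain}
For every modulus $N$ there is $L\in\N$ with the following property. If $n\in\N$ and $\kappa\colon[\Z]^n\times[\Z]^n\longrightarrow\T$ is order-invariant and $N$-stable, then there are functions $\varphi_0,\dots,\varphi_L\colon\Z\longrightarrow\T$ such that:
\begin{enumerate}
\item[(a)] each kernel $(s,t)\longmapsto\varphi_j(s-t)$ is $N$-stable;
\item[(b)] $\varphi_0$ is constant and $\varphi_L(m)=\kappa(I_m,I_0)$ for all $m\in\Z$;
\item[(c)] for each $j<L$, fewer than $L$ integers $m$ satisfy $|\varphi_{j+1}(m)-\varphi_j(m)|>1$.
\end{enumerate}
\end{Lemm}

\begin{proof}
By Ramsey's theorem, there is $L$ such that each two-colouring of the pairs of an $L$-element set has a monochromatic subset with $N(1/4)$ elements. This choice has the following consequence.

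\smallskip
$(*)$ \emph{If $D$ is the difference of two $N$-stable kernels on $\{1,\dots,r\}^2$ and $|D(i,j)-D(j,i)|>1/2$ for all $i<j$, then $r<L$.}
\smallskip

\noindent Indeed, for each pair $i<j$ one of the two kernels has values at $(i,j)$ and $(j,i)$ which differ by more than $1/4$. We colour the pair accordingly.

Extend $\kappa$ by Lemma \ref{Lemm:extension} and put
\[
h_k(m):=\kappa(I_m|_{m+k},I_0)\qquad(0\le k\le n,\ m\in\Z).
\]
Then $h_0$ is constant and $h_n(m)=\kappa(I_m,I_0)$. By invariance under translations,
\begin{equation}\label{eq:translate}
h_k(s-t)=\kappa(I_s|_{s+k},I_t),
\end{equation}
so this kernel is $N$-stable for each $k$.

\smallskip
\emph{Claim 1. If $0\le k_0<\dots<k_r\le n$ and $\|h_{k_j}-h_{k_{j-1}}\|_\infty>1/2$ for $1\le j\le r$, then $r<L$.}

Pick $m_j$ with $|h_{k_j}(m_j)-h_{k_{j-1}}(m_j)|>1/2$ and define
\[
D(i,j):=\kappa\bigl(I_0|_{k_i},I_{-m_j}|_{k_j}\bigr)-\kappa\bigl(I_0|_{k_i},I_{-m_j}|_{k_{j-1}}\bigr).
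\]
By \eqref{eq:cut} and \eqref{eq:translate},
\[
D(i,j)=h_{\min\{k_i,k_j\}}(m_j)-h_{\min\{k_i,k_{j-1}\}}(m_j).
\]
This vanishes for $i<j$ and has modulus greater than $1/2$ for $i>j$, so $(*)$ applies.

\smallskip
\emph{Claim 2. For $1\le k\le n$, fewer than $L$ integers $m$ satisfy $|h_k(m)-h_{k-1}(m)|>1/2$.}

Let $m_1<\dots<m_r$ be such integers and define
\[
D(i,j):=\kappa\bigl(I_{m_i}|_{m_i+k},I_0|_{m_j+k}\bigr)-\kappa\bigl(I_{m_i}|_{m_i+k-1},I_0|_{m_j+k}\bigr).
\]
For $i<j$, \eqref{eq:cut} gives $D(i,j)=h_k(m_i)-h_{k-1}(m_i)$. For $i>j$ we have $m_j+k\le m_i+k-1$, so both terms equal $\kappa(I_{m_i}|_{m_j+k},I_0)$ and $D(i,j)=0$. Again $(*)$ applies.

\smallskip
Now let $k_0:=0$. Given $k_j$, let $k_{j+1}$ be the least $k\in(k_j,n]$ with $\|h_k-h_{k_j}\|_\infty>1/2$, and let $k_{j+1}:=n$ if there is no such $k$. By Claim 1, $k_L=n$. The functions $\varphi_j:=h_{k_j}$ satisfy (a) and (b). If $k_j=n$, then $\varphi_{j+1}=\varphi_j$. Otherwise $\|h_{k_{j+1}-1}-h_{k_j}\|_\infty\le1/2$, and Claim 2 with $k=k_{j+1}$ gives (c).
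\end{proof}

The third lemma says that no such chain ends at the character $m\longmapsto\omega^m$. We use two classical results on a bounded function $\varphi\colon\Z\longrightarrow\C$.
\begin{itemize}
\item (Grothendieck \cite{Grothendieck}) The function $\varphi$ is weakly almost periodic if and only if, for all sequences $(s_i)$ and $(t_j)$, the two iterated limits of $\varphi(s_i-t_j)$ agree whenever both exist.
\item (Eberlein \cite{Eberlein}) A weakly almost periodic function has the form $f+r$, where $f$ is almost periodic and $\frac1{2K+1}\sum_{|m|\le K}|r(m)|\longrightarrow0$.
\end{itemize}

\begin{Lemm}\label{Lemm:winding}
Let $\varphi_0,\dots,\varphi_L\colon\Z\longrightarrow\T$ be such that all the kernels $\varphi_j(s-t)$ are $N$-stable. Suppose that $\varphi_0$ is constant and that, for each $j<L$, we have $|\varphi_{j+1}(m)-\varphi_j(m)|\le1$ for all but finitely many $m$. Then $\varphi_L$ is not the function $m\longmapsto\omega^m$.
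\end{Lemm}

\begin{proof}
If the iterated limits of some $\varphi_k(s_i-t_j)$ were two distinct numbers $\lambda$ and $\lambda'$, we could pass to subsequences such that $\varphi_k(s_i-t_j)$ is close to $\lambda$ and $\varphi_k(s_j-t_i)$ is close to $\lambda'$ for all $i<j$. This contradicts stability. So each $\varphi_j$ is weakly almost periodic, and we write $\varphi_j=f_j+r_j$ as in Eberlein's theorem.

Suppose that $\varphi_L(m)=\omega^m$ for all $m$. The functions
\[
\bigl||f_j|-1\bigr|,\qquad\bigl(|f_{j+1}-f_j|-1\bigr)^+,\qquad|f_0-\varphi_0|,\qquad|f_L-\varphi_L|
\]
are non-negative and almost periodic, and they have mean zero. Hence they vanish identically. Thus $f_{j+1}/f_j$ takes its values in the arc $\{z\in\T\colon|z-1|\le1\}$, where the principal argument is continuous. So
\[
g:=\sum_{j=0}^{L-1}\Arg(f_{j+1}/f_j)
\]
is a real almost periodic function, and $\omega^m=\varphi_0\,e^{\ii g(m)}$ for all $m$.

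The translates of $g$ are relatively compact in $\ell_\infty(\Z)$, so there is $t\in\N$ with $|g(m+t)-g(m)|<\pi$ for all $m$. Each difference $g(m+t)-g(m)$ is then the unique $\delta\in(-\pi,\pi)$ congruent to $t$ modulo $2\pi$. Since $\pi$ is irrational, $\delta\ne0$. Therefore $g(kt)=g(0)+k\delta$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:kernel}]
Suppose that for each $M\in\N$ there is such a kernel, with $n$ depending on $M$. Lemma \ref{Lemm:chain} gives functions $\varphi_0^M,\dots,\varphi_L^M$, where $L$ does not depend on $M$. Put $\varphi_j(m):=\lim_{M,\U}\varphi_j^M(m)$. The kernels $\varphi_j(s-t)$ are $N$-stable and $\varphi_0$ is constant. By \eqref{eq:rotation}, $\varphi_L(m)=\omega^m$ for all $m$.

If $|\varphi_{j+1}-\varphi_j|>1$ at $L$ distinct integers, then the same holds for $\varphi_{j+1}^M-\varphi_j^M$ for some $M$, which is excluded. We have thus contradicted Lemma \ref{Lemm:winding}.
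\end{proof}

\section{Isomorphic consequences in the complex case}\label{sec:consequences}

We deduce Theorem \ref{Theo:main} from the following uniform statement on sets of spear vectors.

\begin{Theo}\label{Theo:spears}
For every modulus $N$ there are $d\in\N$ and $\eps>0$ with the following property. Let $Y$ be a Banach space and let $A\subset\Spear(Y)$ be such that the kernel $(a,y^*)\longmapsto y^*(a)$ is $N$-stable on $A\times B_{Y^*}$. Then no $d$-dimensional subspace $E$ of $Y$ satisfies $(1-\eps)B_E\subset\cconv A$.
\end{Theo}

\begin{proof}
Let $M$ be given by Theorem \ref{Theo:kernel} and put
\[
\eps:=\frac1{4M^2(2M+1)},\qquad\ell:=\frac{32M}{\eps^2}\in\N,\qquad n:=\ell+2M.
\]
Suppose that no $d$ works for this $\eps$, and fix $R\ge n$. By Dvoretzky's theorem \cite[Chapter 19]{DJT}, there are $Y$, $A$ and $E$ as in the statement, with $(1-\eps)B_E\subset\cconv A$, and vectors $y_1,\dots,y_R\in E$ such that
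\[
\|t\|_2\le\Bigl\|\sum_{j=1}^Rt_jy_j\Bigr\|\le2\|t\|_2\qquad(t\in\C^R).
\]

\emph{Step 1. A kernel on the $n$-element subsets of $\{1,\dots,R\}$.}
For each set $J=\{j_1<\dots<j_\ell\}\subset\{1,\dots,R\}$ let
\[
v(J):=\sum_{k=1}^\ell\omega^{-k}y_{j_k},
\]
and choose $b(J)\in\ext B_{Y^*}$ with $b(J)(v(J))=\|v(J)\|\ge\sqrt\ell$. For $I=\{i_1<\dots<i_n\}\subset\{1,\dots,R\}$ and $|m|\le M$ consider the $\ell$-element subset
\[
I^{(m)}:=\{i_{M-m+1},\dots,i_{M-m+\ell}\}.
\]
Write $v:=v(I^{(0)})$. In the difference $\omega^{-m}v-v(I^{(m)})$ all but $2|m|$ terms cancel, so its norm is at most $\rho:=2\sqrt{2M}$. Hence
\[
\re\bigl(\omega^{-m}b(I^{(m)})(v)\bigr)\ge\|v(I^{(m)})\|-\rho\ge\|v\|-2\rho\ge(1-\eps)\|v\|,
\]
since $2\rho=\eps\sqrt\ell$. Therefore the functional
\[
f:=\frac1{2M+1}\sum_{|m|\le M}\omega^{-m}b(I^{(m)})
\]
satisfies $\re f(v/\|v\|)\ge1-\eps$. As $(1-\eps)v/\|v\|\in\cconv A$ and $(1-\eps)^2>1-2\eps$, there is $a(I)\in A$ with $\re f(a(I))>1-2\eps$.

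By Lemma \ref{Lemm:facts}(a), the numbers $z_m:=\omega^{-m}b(I^{(m)})(a(I))$ belong to $\T$. Their mean is $f(a(I))$, so
\[
|z_m-1|^2=2(1-\re z_m)\le4\eps(2M+1)=1/M^2\qquad(|m|\le M).
\]
For $n$-element sets $I,J\subset\{1,\dots,R\}$ define
\[
\kappa(I,J):=b(J^{(0)})(a(I)).
\]
This kernel is $\T$-valued and $N$-stable. If $|m|\le M$ and $(I,J)$ is the image of $(I_m,I_0)$ under a strictly increasing map, then $J^{(0)}=I^{(m)}$. Consequently,
\begin{equation}\label{eq:shifted}
|\kappa(I,J)-\omega^m|\le1/M\quad\text{for all such pairs }(I,J).
\end{equation}

\emph{Step 2. Passing to an order-invariant kernel.}
Fix $r\in\N$ and split $\T$ into finitely many arcs of diameter at most $1/r$. Colour each $S\subset\{1,\dots,R\}$ with $n\le|S|\le2n$ as follows: for each pair $(I,J)$ of $n$-element sets with $I\cup J=S$, identified by its position inside $S$, record the arc which contains $\kappa(I,J)$. The number of colours does not depend on $R$. If $R$ is large enough, Ramsey's theorem gives a set of $2r+1$ integers on whose subsets the colour depends only on the cardinality.

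Identify this set with $\{-r,\dots,r\}$, preserving the order, and let $\kappa_r$ be the restriction of $\kappa$ to it. Then $\kappa_r$ is $\T$-valued and $N$-stable, it satisfies \eqref{eq:shifted}, and its values at order-isomorphic pairs differ by at most $1/r$. So $\lim_{r,\U}\kappa_r$ is an order-invariant $N$-stable $\T$-valued kernel on $[\Z]^n\times[\Z]^n$ which satisfies \eqref{eq:rotation}. This contradicts the choice of $M$.
\end{proof}

The next lemma is a standard consequence of the definition.

\begin{Lemm}\label{Lemm:swc}
If $G\colon X\longrightarrow Y$ is super weakly compact, then the kernel $(y,y^*)\longmapsto y^*(y)$ on $\overline{G(B_X)}\times B_{Y^*}$ is $N$-stable for some modulus $N$.
\end{Lemm}

\begin{proof}
Otherwise there is $\eps>0$ such that, for each $r\in\N$, we can find $x_{r,i}\in B_X$ and $y^*_{r,i}\in B_{Y^*}$ $(1\le i\le r)$ with
\[
|y_{r,j}^*(Gx_{r,i})-y^*_{r,i}(Gx_{r,j})|>\eps\qquad(i<j\le r).
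\]
Set $x_{r,i}=0$ and $y_{r,i}^*=0$ for $i>r$. Consider $z_i:=(Gx_{r,i})_{r,\U}\in Y_\U$ and $z_i^*:=(y_{r,i}^*)_{r,\U}\in(Y_\U)^*$. Then $|z_j^*(z_i)-z_i^*(z_j)|\ge\eps$ for all $i<j$.

As $G_\U$ is weakly compact, $(z_i)$ has a weak limit $z$ along $\U$. Let $z^*$ be the weak$^*$ limit of $(z_i^*)$ along $\U$. Taking limits first in $j$ and then in $i$, both terms of the difference tend to $z^*(z)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:main}]
The set $W:=\overline{G(B_X)}$ is convex and weakly compact, so it is the closed convex hull of the set $A$ of its denting points \cite{Bourgin}. We check that $A\subset\Spear(Y)$, arguing as in \cite[Proposition 5.1]{KMMP}.

Let $a\in A$ and $\delta>0$. There is a slice of $W$ which contains $a$ and has diameter less than $\delta$. It contains $G(S)$ for some slice $S$ of $B_X$. By Lemma \ref{Lemm:facts}(b),
\[
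\|\{a\}+\T y\|\ge\|G(S)+\T y\|-\delta=1+\|y\|-\delta\qquad(y\in Y).
\]
Since $\|a\|\le1$ and $\delta$ is arbitrary, $a$ is a spear vector. Now Lemma \ref{Lemm:swc} and Theorem \ref{Theo:spears} give $d\in\N$ and $\eps>0$ with $\beta(G)\le\beta_d(G)\le1-\eps$.
\end{proof}

We collect some consequences. The first one is a local form of Corollary \ref{Coro:main} for operators.

\begin{Coro}\label{Coro:local}
Let $G\colon X\longrightarrow Y$ have the aDP, and suppose that $X$ or $Y$ is superreflexive. Then there are $d\in\N$ and $r<1$ such that every $d$-dimensional subspace of $X$ contains a unit vector $x$ with $\|Gx\|<r$.
\end{Coro}

\begin{proof}
Take $d$ and $r$ with $\beta_d(G)<r<1$. If $\|Gx\|\ge r\|x\|$ on a $d$-dimensional subspace $F$, then $\dim G(F)=d$ and $rB_{G(F)}\subset G(B_X)$, which is impossible.
\end{proof}

Let $\mathcal N(X)$ be the set of the numerical indices of all the equivalent norms on $X$. Finet, Mart\'{\i}n and Pay\'a \cite{FMP} proved that, when $\dim X>1$, this set is an interval with minimum $e^{-1}$. They also proved that its supremum is $1$ if $X$ has a long biorthogonal system, as reflexive spaces do. Corollary \ref{Coro:main} decides the missing endpoint.

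\begin{Coro}
If $X$ is infinite-dimensional and superreflexive, then $\mathcal N(X)=[e^{-1},1)$. This applies to $\ell_p$, to $L_p[0,1]$ and to the Schatten classes $S_p$, for $1<p<\infty$.
\end{Coro}

In two natural classes of spaces we recover the full conclusion of Theorem \ref{Theo:real} for the identity.

\begin{Coro}
Let $X$ be an infinite-dimensional space with the aDP. Suppose that $X$ is isomorphic to a quotient of a $C^*$-algebra, or to a subspace of the dual of a $C^*$-algebra (for instance, to a subspace of an $L_1$-space). Then $X^*$ contains a copy of $\ell_1$.
\end{Coro}

\begin{proof}
In both cases one of the spaces $X$, $X^*$, call it $Z$, embeds into the dual of a $C^*$-algebra. Reflexive subspaces of such duals are superreflexive \cite{Jarchow}, so $Z$ is not reflexive by Corollary \ref{Coro:main}. These duals are weakly sequentially complete \cite[Corollary III.5.2]{Takesaki}, so $Z$ contains $\ell_1$ by Rosenthal's theorem. Finally, if $X$ contains $\ell_1$, then $\ell_\infty$ is a quotient of $X^*$, and $X^*$ contains $\ell_1$ by the lifting property.
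\end{proof}

\section{Some examples}\label{sec:examples}

In this section $[x,y]:=\sum_jx_jy_j$ is the \emph{bilinear} pairing of an $\ell_2$-space with itself, and $\bar x$ is the coordinatewise conjugate of $x$.

To prove Theorem \ref{Theo:example} we build two bounded norming sets in a Hilbert space whose pairing has modulus one. A linear construction achieves this up to a quadratic error. We absorb the error by feeding it back into the space, somewhat as in Nash's embedding theorems.

\begin{proof}[Proof of Theorem \ref{Theo:example}]
\emph{Step 1. A configuration in $\C^2$.} Consider the vectors
\begin{align*}
u_1&=(1,1),&u_2&=(1,\ii),&h&=(1,0),\\
v_1&=(1,0),&v_2&=(0,1),&g&=\tfrac12(1-\ii,1+\ii),
\end{align*}
and put $\phi_{pq}:=[u_p,v_q]$. Then $\phi_{11}=\phi_{12}=\phi_{21}=1$ and $\phi_{22}=\ii$. Also $[u_1,g]=[h,v_1]=1$, $[u_2,g]=[h,v_2]=0$ and $[h,g]=(1-\ii)/2$. It follows that, for all $p,q\in\{1,2\}$,
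\begin{equation}\label{eq:config}
\overline{\phi_{pq}}\,[u_p,g]\in\mathbb R,\qquad\overline{\phi_{pq}}\,[h,v_q]\in\mathbb R,\qquad\im\bigl(\overline{\phi_{pq}}\,[h,g]\bigr)=-\tfrac12.
\end{equation}

\emph{Step 2. Two fixed point equations.} Let $E\subset\ell_2$ be the real Hilbert space of real sequences, and let $F:=\C^2\otimes\ell_2=\ell_2\oplus_2\ell_2$. Fix a real-linear isometry $U$ from the space of self-adjoint Hilbert--Schmidt operators on $F$ onto $E$. For $\xi\in F$ put $P_\xi:=\langle\cdot,\xi\rangle\xi$ and $Q(\xi):=UP_\xi\in E$. Then
\begin{gather*}
\|Q(\xi)\|=\|\xi\|^2,\qquad\|Q(\xi)-Q(\eta)\|\le(\|\xi\|+\|\eta\|)\|\xi-\eta\|,\\
[Q(\xi),Q(\bar\eta)]=\tr(P_\xi P_{\bar\eta})=|[\xi,\eta]|^2.
\end{gather*}
For $s,t\in\frac18B_E$ and $p,q\in\{1,2\}$ consider the equations
\[
\xi=u_p\otimes s+h\otimes Q(\xi),\qquad\eta=-\ii\bigl(v_q\otimes t+g\otimes Q(\bar\eta)\bigr).
\]
Since $\|h\|=\|g\|=1$ and $\frac{\sqrt2}8+\frac1{16}<\frac14$, both right-hand sides define $\frac12$-Lipschitz maps of $\frac14B_F$ into itself. Let $\xi_p(s)$ and $\eta_q(t)$ be their fixed points. From $\|\xi_p(s)\|\le\sqrt2\|s\|+\frac14\|\xi_p(s)\|$ we get $\|\xi_p(s)\|\le2\|s\|$, and similarly $\|\eta_q(t)\|\le2\|t\|$. Therefore
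\begin{equation}\label{eq:quadratic}
\|\xi_p(s)-u_p\otimes s\|\le4\|s\|^2,\qquad\|\eta_q(t)+\ii\,v_q\otimes t\|\le4\|t\|^2.
\end{equation}
In the Hilbert space $H:=\C^2\oplus_2F$ define the bounded sets
\begin{align*}
A&:=\bigl\{\theta\,(u_p,\xi_p(s))\colon\theta\in\T,\ p\in\{1,2\},\ s\in\tfrac18B_E\bigr\},\\
B&:=\bigl\{(v_q,\eta_q(t))\colon q\in\{1,2\},\ t\in\tfrac18B_E\bigr\}.
\end{align*}

\emph{Step 3. We have $|[a,b]|=1$ for all $a\in A$ and $b\in B$.} Write $\xi=\xi_p(s)$, $\eta=\eta_q(t)$, $\phi=\phi_{pq}$ and $w=[\xi,\eta]$. The two equations give
\[
w=-\ii\Bigl(\phi\,[s,t]+[u_p,g]\,[s,Q(\bar\eta)]+[h,v_q]\,[Q(\xi),t]+[h,g]\,|w|^2\Bigr).
\]
Pairings of elements of $E$ are real. So \eqref{eq:config} yields
\[
\re(\bar\phi w)=\im\bigl(\bar\phi\,[h,g]\bigr)|w|^2=-\tfrac12|w|^2,
\]
and hence $|\phi+w|^2=1+2\re(\bar\phi w)+|w|^2=1$.

\emph{Step 4. Both $\sup_{a\in A}|[a,z]|$ and $\sup_{b\in B}|[z,b]|$ are equivalent norms on $H$.} Since $\{u_1,u_2\}$ is a basis of $\C^2$ and $\ell_2=E+\ii E$, there is $c\in(0,1]$ such that
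\[
\max_p\sup_{s\in B_E}|[u_p\otimes s,z_1]|\ge c\|z_1\|\qquad(z_1\in F).
\]
Let $z=(z_0,z_1)\in H$ satisfy $|[a,z]|\le1$ for all $a\in A$. Taking $s=0$ we get $|[u_p,z_0]|\le1$ for $p=1,2$, which bounds $\|z_0\|$. It also gives $|[\xi_p(s),z_1]|\le2$ for all $p$ and $s$. Using \eqref{eq:quadratic} for $\|s\|\le\delta:=c/8$, we obtain
\[
c\delta\|z_1\|\le2+4\delta^2\|z_1\|=2+\tfrac12c\delta\|z_1\|.
\]
So $\|z_1\|\le32/c^2$. This proves the assertion for $A$, and the proof for $B$ is the same.

\emph{Step 5. The operator.} By Step 4 and the Hahn--Banach theorem, $\cconv A$ is the unit ball of an equivalent norm on $H$. Call the resulting space $X$. Let $Y$ be $H$ with the norm $\sup_{b\in B}|[z,b]|$, and let $G\colon X\longrightarrow Y$ be the formal identity. By Step 3, $A\subset\Spear(Y)$. Thus $\|G\|=1$, and $G$ is lush by Lemma \ref{Lemm:facts}(c).
\end{proof}

In \cite[Problem 9.1]{KMMP} it is asked whether a complex space whose set of spear vectors is not compact must contain $c_0$ or $\ell_1$. The space $Y$ above gives a strong negative answer.

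\begin{Coro}
There is a space $Y$ isomorphic to $\ell_2$ such that $\cconv\Spear(Y)$ has non-empty interior.
\end{Coro}

The last two examples show that Theorem \ref{Theo:main} is sharp.

\begin{Exam}\label{Exam:Moebius}
For each $0<r<1$ there is a lush operator $G$ which factors through a Hilbert space and satisfies $\beta(G)\ge r$.
\end{Exam}

\begin{proof}
Let $K$ be $B_{\ell_2}$ with the weak topology. The map $x\longmapsto\hat x:=[x,\cdot\,]$ is a linear isometry of $\ell_2$ into $C(K)$. For $\gamma=(x,\zeta)\in\Gamma:=B_{\ell_2}\times\T$ put
\[
a_\gamma:=\frac{\zeta+r\hat x}{1+r\zeta\,\overline{\hat x}}=\sum_{k=0}^\infty(-r\zeta)^k\,\overline{\hat x}^{\,k}\,(\zeta+r\hat x)\in C(K).
\]
These functions have modulus one, so they are spear vectors of $C(K)$. By Lemma \ref{Lemm:facts}(c), the operator $G\colon\ell_1(\Gamma)\longrightarrow C(K)$ given by $Ge_\gamma=a_\gamma$ is lush. The mean of $a_{(x,\zeta)}$ over $\zeta\in\T$ is $r\hat x$, so $\beta(G)\ge r$.

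Finally, observe that
\[
[x,y]^j\,\overline{[x,y]}^{\,k}=\bigl[x^{\otimes j}\otimes\bar x^{\otimes k},\,y^{\otimes j}\otimes\bar y^{\otimes k}\bigr],
\]
and that the coefficients of the series decay geometrically. Hence $a_\gamma(y)=\langle\xi_\gamma,\eta_y\rangle$ for two bounded families in a Hilbert space, and $G$ factors through the closed linear span of the vectors $\xi_\gamma$.
\end{proof}

\begin{Exam}\label{Exam:reflexive}
There are a reflexive space $X$ and a lush operator $G\colon X\longrightarrow c$ which is an isometry on subspaces of every finite dimension. In particular, $\beta(G)=1$.
\end{Exam}

\begin{proof}
Split $\N$ into sets $\sigma_n$ with $|\sigma_n|=n$, and let $Z:=\bigl[\bigoplus_n\ell_\infty(\sigma_n)\bigr]_{\ell_2}$, viewed as a linear subspace of $c_0$. Write $\mathbf 1$ for the constant sequence. In the reflexive space $\C\oplus Z$ consider the bounded set
\[
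A:=\bigl\{\theta\,(1,u-\mathbf 1)\colon\theta\in\T,\ u\in\T^\N,\ \|u-\mathbf 1\|_Z\le2\bigr\}.
\]
For a real $t\in B_Z$, the sequences $u_\pm:=\sqrt{1-t^2}\pm\ii t$ belong to $\T^\N$ and satisfy $|u_\pm-\mathbf 1|\le\sqrt2\,|t|$. So
\[
(0,\ii t)=\tfrac12(1,u_+-\mathbf 1)-\tfrac12(1,u_--\mathbf 1)\in\conv A.
\]
Since also $(1,0)\in A$, the set $\cconv A$ is the unit ball of an equivalent norm. Let $X$ be the resulting space and put $G(\lambda,z):=\lambda\mathbf 1+z$. The elements of $G(A)$ are spear vectors of $c$, so $G$ is lush by Lemma \ref{Lemm:facts}(c).

If $z$ has modulus one on $\sigma_n$ and vanishes elsewhere, let $u_\pm$ be equal to $\pm z$ on $\sigma_n$ and to $1$ elsewhere. The same computation gives $(0,z)\in\conv A$. These vectors $z$ are the extreme points of the unit ball of $\ell_\infty(\sigma_n)$, so $G$ is an isometry on $\{0\}\oplus\ell_\infty(\sigma_n)$.
\end{proof}

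\section{Open problems}\label{sec:problems}

For the identity operator, Corollary \ref{Coro:main} is weaker than the real result. Example \ref{Exam:reflexive} shows that the gap cannot be closed by weakening the hypothesis of Theorem \ref{Theo:main} to weak compactness.

\begin{Prob}
Let $X$ be an infinite-dimensional complex space with the aDP. Can $X$ be reflexive? Must $X^*$ contain $\ell_1$? Must $X$ at least contain the spaces $\ell_1^n$ uniformly?
\end{Prob}

By Corollary \ref{Coro:local}, an isomorphism $G$ as in Theorem \ref{Theo:example} always satisfies $\|G^{-1}\|>1$.

\begin{Prob}
Can $\|G^{-1}\|$ be arbitrarily close to $1$ for lush isomorphisms between renormings of the complex space $\ell_2$?
\end{Prob}

\end{document}
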